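\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cent}{\mathbf{C}}
\newcommand{\Norm}{\mathbf{N}}

\begin{document}

\title[Derangement graphs without $4$-cliques]{A short classification of the transitive groups whose derangement graph has no $4$-clique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cazzola, Gogniat and Spiga proved that exactly four transitive permutation groups of degree greater than $3$ have no clique of size $4$ in their derangement graph. We give a short proof of this theorem. Like theirs, it starts from the known primitive case and from a theorem of Saxl. The rest is elementary: it needs neither the O'Nan--Scott theorem nor a computer, and it produces the exceptions of degree $18$ and $30$ as explicit affine groups acting on hyperplanes.
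\end{abstract}

\keywords{derangement graph, clique, Erd\H{o}s--Ko--Rado theorem, Kronecker class}
\subjclass[2010]{Primary 05C35; Secondary 05C69, 20B05}

\maketitle

\section{Introduction}\label{intro}

The theorem of Erd\H{o}s, Ko and Rado~\cite{EKR} determines how large a family of pairwise intersecting $k$-subsets of a finite set can be. For a permutation group $G$ on a finite set $\Omega$, the corresponding objects are the \textit{\textbf{intersecting}} subsets of $G$, in which any two permutations agree at some point. In $\Sym(\Omega)$ the largest ones are the cosets of point stabilizers~\cite{CK,LM}, but other transitive groups have intersecting sets much larger than their point stabilizers.

A \textit{\textbf{derangement}} is a permutation that moves every point. The \textit{\textbf{derangement graph}} $\Gamma_G$ joins two elements $x,y$ of $G$ when $xy^{-1}$ is a derangement, so its cocliques are the intersecting sets. If $\Gamma_G$ has a $k$-clique, then every intersecting set has at most $|G|/k$ elements. One therefore wants to know which transitive groups have only small cliques.

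By Jordan's theorem, $\Gamma_G$ has an edge if $G$ is transitive of degree at least $2$. Meagher, Razafimahatratra and Spiga~\cite{KRS} found a triangle whenever the degree is at least $3$, and asked whether the absence of $k$-cliques always bounds the degree in terms of $k$. Fusari, Previtali and Spiga~\cite{FPS} proved this for innately transitive groups, and so for primitive groups. Cazzola, Gogniat and Spiga~\cite{CGS} then settled the case $k=4$ for all transitive groups. Our purpose is to give a simpler proof of their theorem.

We first describe the exceptions. For $r\in\{3,5\}$ we define a vector space $N$ over $\F_r$, a group $X\le\mathrm{GL}(N)$, and an $X$-invariant set $\mathcal W$ of six hyperplanes.
\begin{itemize}
\item If $r=3$, then $N=\F_3^3$, the group $X\cong\Alt(4)$ is generated by $\diag(1,-1,-1)$ and the cyclic shift of coordinates, and $\mathcal W$ consists of the planes $x_i=\pm x_j$ with $i\ne j$.
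\item If $r=5$, then $N=\F_5^2$, the group $X\cong\mathrm{SL}_2(3)$ is the normalizer in $\mathrm{SL}_2(5)$ of its quaternion subgroup of monomial matrices, and $\mathcal W$ consists of all lines through the origin.
\end{itemize}
Let $E_{6r}$ be the affine group $N\rtimes X$, acting on the $6r$ cosets of the members of $\mathcal W$. For $r=5$, let $Z$ be the group of scalar matrices, and let $E_{30}^*=N\rtimes XZ$ act on the same $30$ lines. The groups $E_{18}$, $E_{30}$ and $E_{30}^*$ have orders $324$, $600$ and $1200$.

\begin{theorem}[{\cite[Theorem~1.1]{CGS}}]\label{main}
Let $G$ be a transitive permutation group on a finite set $\Omega$. Then $\Gamma_G$ has no $4$-clique if and only if, up to permutation isomorphism, one of the following holds:
\begin{enumerate}
\item $|\Omega|\le3$ and $\Alt(\Omega)\le G\le\Sym(\Omega)$;
\item $|\Omega|=6$ and $G\cong\Alt(4)$;
\item $|\Omega|=18$ and $G=E_{18}$;
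\item $|\Omega|=30$ and $G$ is $E_{30}$ or $E_{30}^*$.
\end{enumerate}
\end{theorem}

In~\cite{CGS} the last three groups appear under their numbers $(18,142)$, $(30,126)$ and $(30,233)$ in the \texttt{magma} library.\footnote{These three library groups are known to have no $4$-clique; see~\cite{CGS} and also~\cite[Section~5]{KRS}. So Theorem~\ref{main} itself identifies them with our three groups. The library plays no part in the proof.}

The overall plan is that of~\cite{CGS}: we descend a chain of systems of imprimitivity, one system at a time. We also quote two of the results quoted there, namely the primitive case and a theorem of Saxl (Theorems~\ref{fps} and~\ref{saxl}). Both rest on the classification of the finite simple groups, and the proof of the first includes computer checks.

What changes is the descent itself. In~\cite{CGS}, non-abelian layers are treated with the O'Nan--Scott theorem, a structure theorem of Praeger and computer colourings of hypergraphs. Here they are excluded by one counting argument, Proposition~\ref{layer}. Abelian layers are treated in~\cite{CGS} with the library of transitive groups, a theorem of Bereczky~\cite{Ber} and machine calculations in $23$ further cases. We use instead an element $g$ that fixes very few blocks. If $V$ is an abelian normal subgroup whose orbits are the blocks, then every element of the coset $gV$ must have a fixed point in one of those few blocks. This condition is strong enough to finish the proof by hand.

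Several ingredients have earlier sources. The first clique in Step~1, the use of Saxl's theorem and the bound on the block size in Proposition~\ref{layer} are taken from~\cite{CGS}. The idea of colouring the simple factors of a minimal normal subgroup, also used in~\cite{CGS}, goes back to Praeger~\cite{P88,P94}. Lemma~\ref{coset} rests on the standard criterion for an affine map to have a fixed point; compare~\cite[Section~4.2]{EH}. Lemma~\ref{commutator} and its use in Step~3 are close to the work on fixed-point-free $p$-elements in degree $(p+1)p^a$ in~\cite{CFK,Ber}.

The question of~\cite{KRS} is equivalent to a conjecture of Neumann and Praeger on Kronecker classes of number fields, as Anzanello and Spiga~\cite{AS} have shown. The following case of that conjecture is deduced from Theorem~\ref{main} as in~\cite{CGS}.

\begin{corollary}
Let $H$ be a normal subgroup of index $3$ in a finite group $A$, and let $U\le H$ satisfy $H=\bigcup_{a\in A}U^a$. Then $|H:U|\in\{1,2,6,10\}$.
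\end{corollary}
\begin{proof}
Let $A$ act on the cosets of $U$. Among any four elements of $A$, two have their quotient in $H$, and this quotient has a fixed point. So $|A:U|\in\{3,6,18,30\}$ by Theorem~\ref{main}.
\end{proof}

\section{Preliminaries}

\begin{notation}
Groups are finite and act on the right, and $[x,y]=x^{-1}y^{-1}xy$. We write $G_\Delta$ and $G_{(\Delta)}$ for the setwise and pointwise stabilizers of a set $\Delta$. If $\Delta$ is $G$-invariant, $G^\Delta$ is the group induced on it. A \textit{\textbf{system}} is a system of imprimitivity, possibly the one consisting of singletons. For a system $\Sigma$, the group induced on $\Sigma$ is $G^\Sigma$ and the kernel is $G_{(\Sigma)}$.
\end{notation}

\begin{theorem}[{\cite[Theorem~1.2]{FPS}}]\label{fps}
A primitive group whose derangement graph has no $4$-clique has degree at most $3$.
\end{theorem}

\begin{theorem}[{\cite[Proposition~2]{Saxl}}]\label{saxl}
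If $Y$ is a proper subgroup of a non-abelian simple group $T$, then some element of $T$ lies in no $\Aut(T)$-conjugate of $Y$.
\end{theorem}

We also use two textbook facts about a non-abelian simple group $T$. By Burnside's $p^aq^b$ theorem, $T$ has elements of at least four different orders, counting the identity. By Scott's lemma~\cite[p.~328]{Scott}, a subgroup of $T^I$ that projects onto every factor is a direct product of full diagonal subgroups, one for each part of a uniquely determined partition of $I$.

\subsection{Tight groups}
Call a transitive group $G$ \textit{\textbf{tight}} if its elements having a fixed point form a subgroup of index $2$ or $3$. This subgroup is normal, and we always denote it by $H$. Its cosets are cocliques, so $\Gamma_G$ has no $4$-clique. Since $H$ contains the point stabilizers, its orbits form a system $\Sigma_1$ on which $G/H$ acts regularly. A tight group $G$ therefore has the following properties.
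\begin{enumerate}[(T1)]
\item If a system $\Sigma$ refines $\Sigma_1$, then $G_{(\Sigma)}\le H$, and $G^\Sigma$ is tight with subgroup $H^\Sigma$.
\item Every transitive subgroup of $G$ is tight, with the same system $\Sigma_1$.
\item If $|G:H|=3$, then $G$ has no system with two blocks, because $H$ would lie in its kernel, which has index $2$.
\end{enumerate}

\begin{lemma}\label{examples}
The transitive group $\Alt(4)$ of degree $6$ and the groups $E_{18}$, $E_{30}$, $E_{30}^*$ are tight.
\end{lemma}
\begin{proof}
For $\Alt(4)$ the point stabilizers are the subgroups of order $2$, and their union is the Klein four-group.

Each of the other groups induces $\Alt(4)$ on $\mathcal W$, with elements of order $3$ fixing no member and involutions fixing two. By orbit counting it is transitive on $\mathcal W$, and hence on the $6r$ cosets. Let $H$ be the preimage of the Klein four-group. The elements outside $H$ are derangements. Let $h\in H$ have linear part $g$. If $g=1$, then $h$ fixes a coset, because the members of $\mathcal W$ cover $N$. If $g\ne1$, then $g$ fixes some $W\in\mathcal W$ and acts non-trivially on $N/W$. This is clear for $r=3$, and for $r=5$ it holds because $g$ is diagonalizable. So $h$ induces on the line $N/W$ an affine map that is not a translation, and this map has a fixed point.
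\end{proof}

\subsection{Cosets without derangements}
The groups in the next two lemmas need not be transitive.

\begin{lemma}\label{coset}
Let $V$ be an elementary abelian normal $p$-subgroup of a permutation group $G$. Let $g\in G$, and let $\mathcal F$ be the set of $V$-orbits fixed by $g$. Suppose that $gV$ contains no derangement.
\begin{enumerate}[\upshape(a)]
\item We have $\sum_{\Delta\in\mathcal F}1/|\Cent_{V^\Delta}(g)|\ge1$.
\item If $g$ is a $p$-element and $|\mathcal F|=p$, then exactly one member of $\mathcal F$ contains fixed points of $g$. Moreover, $V_{(\Delta)}[V,g]$ is a proper subgroup of $V$ that does not depend on $\Delta\in\mathcal F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Identify $\Delta\in\mathcal F$ with the regular group $V^\Delta$, written additively. Then $g$ acts as $x\mapsto x^g+a$ for some $a$. For $v\in V$ with image $\bar v$ in $V^\Delta$, the element $gv$ fixes a point of $\Delta$ if and only if $a+\bar v\in[V^\Delta,g]$. These elements $v$ form a coset of $V_{(\Delta)}[V,g]$, a subgroup of index $|\Cent_{V^\Delta}(g)|$. By hypothesis the $|\mathcal F|$ cosets obtained in this way cover $V$, which gives (a).

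In (b) each index is at least $p$. So each is exactly $p$, and the $p$ cosets are disjoint. Exactly one of them contains the identity. Cosets of distinct subgroups of index $p$ always meet, so the $p$ subgroups coincide.
\end{proof}

\begin{lemma}\label{commutator}
Let a $p$-group $P$ act on a set $\Lambda$ of size $p^2$. Let $Q\unlhd P$ have $p$ orbits of length $p$, with $P/Q$ abelian. Suppose that $x\in P$ fixes each of these orbits, that $y\in P$ permutes them cyclically, and that every element of $xQ$ fixes a point of $\Lambda$. Then $Q^\Lambda$ has order $p$ and is generated by the image of $[x,y]$. In particular, $[x,y]$ fixes no point of $\Lambda$.
\end{lemma}
\begin{proof}
We may assume that $P$ is faithful. The group $\langle Q,x\rangle$ induces a group of order $p$ on each $Q$-orbit, so it is elementary abelian. By Lemma~\ref{coset}(b), $Q$ has the same kernel on all its orbits, and hence $|Q|=p$. Also, the fixed points of $x$ lie in a single $Q$-orbit. As $y$ moves this orbit, $1\ne[x,y]\in Q$.
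\end{proof}

\subsection{Colourings}

\begin{proposition}\label{layer}
Let $G$ be tight, and let $\Sigma$ be a system refining $\Sigma_1$, with blocks of size $q>1$. Suppose that
\begin{itemize}
\item $G_\Delta$ is primitive on $\Delta$ for $\Delta\in\Sigma$,
\item $K=G_{(\Sigma)}$ is non-trivial, and
\item either $|\Sigma|\le6$, or $G^\Sigma=E_{6r}$ with $r\in\{3,5\}$.
\end{itemize}
Then $\Sigma$ is the set of orbits of an elementary abelian normal subgroup $V$ of $G$ with $\Cent_K(V)=V$. Moreover, $q<|\Sigma|$.
\end{proposition}
\begin{proof}
Let $M\le K$ be a minimal normal subgroup of $G$. It acts non-trivially on every block, and hence transitively, by primitivity.

Suppose that $M$ is abelian, and put $V=\Cent_K(M)$. A transitive abelian group is its own centralizer in the symmetric group, so $V^\Delta=M^\Delta$ for all $\Delta\in\Sigma$. Thus $V$ is elementary abelian and $\Cent_K(V)=V$. As $V\le H$, it is the union of the $|\Sigma|$ subgroups $V_{(\Delta)}$. These have index $q$ and share the identity, so $q<|\Sigma|$.

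Now suppose that $M=T^I$ with $T$ non-abelian simple. We find a derangement in $M$, contrary to $M\le H$. If some point stabilizer $M_\omega$ has a proper projection $Y$ on some factor, choose $x\in T$ as in Theorem~\ref{saxl}. Then no $G$-conjugate of $(x,\ldots,x)$ lies in $M_\omega$, and we are done.

Otherwise Scott's lemma attaches a partition of $I$ to each $M_\omega$. It depends only on the $M$-orbit $\Delta$ containing $\omega$, and we call it $\pi_\Delta$. We have $\pi_{\Delta^g}=(\pi_\Delta)^g$ for $g\in G$, and $\pi_\Delta$ has $|I|-d$ parts, where $q=|T|^d$ and $d\ge1$. Say that a colouring of $I$ \textit{\textbf{splits}} a partition if it is non-constant on some part. If an element of $M$ fixes a point of $\Delta$, then its coordinates within any one part of $\pi_\Delta$ have equal orders. Since $T$ has elements of four different orders, it suffices to find a $4$-colouring of $I$ that splits every $\pi_\Delta$.

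A random $2$-colouring fails to split $\pi_\Delta$ with probability $2^{-d}$, and a constant colouring splits nothing. Hence, given $k\ge1$ of our partitions, some $2$-colouring leaves strictly fewer than $k/2^d$ of them unsplit. So if
\[
|\Sigma|\le 2^d(2^d+1),
\]
then one $2$-colouring leaves at most $2^d$ partitions unsplit, and a second splits all of those. The two together form the required $4$-colouring. For $d=1,2,3$ the right-hand side is $6,20,72$. This settles the case $|\Sigma|\le6$, and the case $G^\Sigma=E_{6r}$ with $2d>r$.

Finally let $G^\Sigma=E_{6r}$ with $2d<r$, and take an $r$-subgroup $R$ of $G$ that maps onto $N$. It has six orbits on $\Sigma$. The stabilizers $R_\Delta$ are normal of index $r$ in $R$, and different orbits have different stabilizers. The non-singleton parts of $\pi_\Delta$ contain at most $2d<r$ indices in all, so $R_\Delta$ fixes each of these indices.

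From each of the six orbits choose a block $\Delta$ and a $2$-subset $e$ of a part of $\pi_\Delta$. Form the graph on $I$ whose edges are the $R$-translates of these six pairs. A proper colouring of this graph splits all our partitions. The vertices fixed by $R$ span at most six edges, so they can be properly coloured with four colours. If a vertex is moved by $R$ and lies on a translate of $e$, then its stabilizer is the corresponding $R_\Delta$. So all edges at this vertex are translates of the same pair $e$. There are at most two of them, because $R/R_\Delta$ acts regularly on the orbit of the vertex. The colouring therefore extends greedily to $I$.
\end{proof}

\section{Step 1}
We first reduce Theorem~\ref{main} to tight groups.

\begin{lemma}\label{step1}
Let $G$ be transitive on $\Omega$, with $|\Omega|>1$, and suppose that $\Gamma_G$ has no $4$-clique. Then either $G$ is tight, or $|\Omega|$ is odd and $G$ has a transitive tight subgroup.
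\end{lemma}
\begin{proof}
Choose a system $\Sigma$ with $|\Sigma|>1$ on which $G$ is primitive, and put $H=G_{(\Sigma)}$. An element that moves every block is a derangement, so cliques of $\Gamma_{G^\Sigma}$ lift to $\Gamma_G$. By Theorem~\ref{fps}, $|\Sigma|\in\{2,3\}$. Let $c\in G$ permute $\Sigma$ in a single cycle. If $h\in H$ were a derangement, then $\{1,h,c,hc\}$ would be a clique. So $H$ has no derangement, and $G$ is tight unless $G^\Sigma=\Sym(3)$.

Assume that $G^\Sigma=\Sym(3)$. A transversal of $H$ is not a clique, so some $a\in G\setminus H$ fixes a point $\omega$. It induces a transposition on $\Sigma$, fixing only the block $\Delta$ that contains $\omega$. Replacing $a$ by an odd power, we may assume that it is a $2$-element. The subgroup $G_0=H\langle c\rangle$ satisfies $G=G_\omega G_0$, so it is transitive and tight. In particular $H$ is transitive on $\Delta$.

If $b\in Ha$ were a derangement, then $\{1,b,b^c,b^{c^2}\}$ would be a clique, since the last three elements induce distinct transpositions on $\Sigma$. So every element of $Ha$ has a fixed point, necessarily in $\Delta$. Each point of $\Delta$ is fixed by exactly $|H|/|\Delta|$ elements of $Ha$, so the average number of fixed points over $Ha$ is $1$. Hence the $2$-element $a$ has exactly one fixed point, and $|\Omega|$ is odd.
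\end{proof}

\begin{notation}\label{chain}
In Lemmas~\ref{step2}, \ref{step3} and~\ref{final}, $G$ is a tight group on $\Omega$. We extend $\Sigma_1$ to a maximal chain $\Sigma_1,\Sigma_2,\ldots,\Sigma_s$ of systems, each properly refining the one before. Thus $\Sigma_s$ consists of singletons, and the stabilizer of a block of $\Sigma_i$ is primitive on the blocks of $\Sigma_{i+1}$ inside it.
\end{notation}

\section{Step 2}

\begin{lemma}\label{step2}
If $s\ge2$, then $|\Sigma_1|=3$, $|\Sigma_2|=6$ and $G^{\Sigma_2}\cong\Alt(4)$.
\end{lemma}
\begin{proof}
By (T1) we may assume that $s=2$. Proposition~\ref{layer}, with $\Sigma=\Sigma_1$ and $K=H$, gives $1<q<|\Sigma_1|\le3$. So there are three blocks of size $2$, and $H$ is a non-zero subspace of $\F_2^3$ on which $G/H$ acts by cyclic shifts. As $H$ does not contain the derangement $(1,1,1)$, it consists of the vectors of even weight. Hence $G\cong\Alt(4)$.
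\end{proof}

\begin{notation}
When $s\ge2$, write $\Sigma_1=\{\Omega_1,\Omega_2,\Omega_3\}$. The quotient $H/G_{(\Sigma_2)}$ is a Klein four-group. We label its non-trivial cosets $J_1,J_2,J_3$ so that the elements of $J_i$ fix the two blocks of $\Sigma_2$ in $\Omega_i$ and interchange the two blocks in $\Omega_j$ for $j\ne i$. Every element of $J_i$ then has a fixed point in $\Omega_i$.
\end{notation}

\section{Step 3}

\begin{lemma}\label{step3}
If $s\ge3$, then $G^{\Sigma_3}$ is permutation isomorphic to $E_{18}$, $E_{30}$ or $E_{30}^*$.
\end{lemma}
\begin{proof}
We may assume that $s=3$. The group $K=G_{(\Sigma_2)}$ is non-trivial, since otherwise $G\cong\Alt(4)$ would be regular of degree $12$. Proposition~\ref{layer}, with $\Sigma=\Sigma_2$, provides a subgroup $V$ and shows that $q\le5$. Let $S$ be a Sylow $2$-subgroup of $H$.

\smallskip
\noindent\textsc{Case $q\in\{2,4\}$.}
The group $Q=S\cap K$ contains $V$, and $S/Q\cong H/K$. So $S$ is transitive on each $\Omega_i$. Take $\omega\in\Delta\subset\Omega_i$ with $\Delta\in\Sigma_2$. A subgroup of index $2$ in $S_\Delta$ containing $S_\omega$ defines an $S$-invariant partition $\Lambda_i$ of $\Omega_i$ into four parts, on which $Q$ has two orbits of length $2$.

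Choose $x\in S\cap J_1$ and $y\in S\cap J_2$, so that $yx\in J_3$. Apply Lemma~\ref{commutator} to the pair $(x,y)$ on $\Lambda_1$, to $(y,x)$ on $\Lambda_2$, and to $(yx,y)$ on $\Lambda_3$. It shows that the element
\[
[x,y]=[y,x]^{-1}=[yx,y]
\]
of $H$ is a derangement, a contradiction.

\smallskip
So $q\in\{3,5\}$, and $V$ is a vector space over $\F_q$ covered by the hyperplanes $V_{(\Delta)}$, $\Delta\in\Sigma_2$. Since $K/V$ embeds in $(\F_q^\times)^6$, it is a $2$-group, and $H=V\rtimes S$. We show, with $r=q$, that
\begin{equation}\label{identify}
\begin{minipage}{0.82\textwidth}
$V$ can be identified with $N$ so that the $V_{(\Delta)}$ are the six members of $\mathcal W$, and $G$ induces on $V$ the group $X$ or, when $q=5$, possibly $XZ$.
\end{minipage}
\end{equation}

\smallskip
\noindent\textsc{Case $q=5$.}
For any $\Delta\in\Sigma_2$, each of the other five hyperplanes contains at most one fifth of $V\setminus V_{(\Delta)}$. So they partition this set into five equal parts. Hence the six hyperplanes are distinct, and a vector lying in two of them lies in all six and is zero. Thus $\dim V=2$.

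The linear group $Y$ induced by $G$ on $V$ has image $\Alt(4)$ in $\mathrm{PGL}_2(5)\cong\Sym(5)$. All such subgroups are conjugate, so $YZ=XZ$ in a suitable basis. Now $Y$ is normal of $2$-power index in $XZ$, and $X$ is generated by elements of order $3$. Therefore $X\le Y\le XZ$. As $|XZ:X|=2$, this proves~\eqref{identify}.

\smallskip
\noindent\textsc{Case $q=3$.}
Put $A_i=V^\Delta\times V^{\Delta'}$, where $\Delta,\Delta'$ are the blocks in $\Omega_i$. The subgroup $A=A_1\times A_2\times A_3$ of $\Sym(\Omega)$ is normalized by $G$ and contains derangements, so $V<A$. The group $H$ acts on $A_i$ by monomial matrices, and the full monomial group is dihedral of order $8$. No element of $J_i$ centralizes $A_i$, by Lemma~\ref{coset}(a), and the elements of the other two cosets interchange its coordinate axes. So $\Cent_H(A_i)\le K$, and $H/\Cent_H(A_i)$ has order $4$ or $8$, the same for all $i$.

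Suppose that the order is $8$. Then each $A_i$ is an irreducible $H$-module, and the elements acting on it with order $4$ form one of the cosets $J_j$. Since $G$ is transitive both on the $A_i$ and on the $J_j$, different modules give different cosets. So the $A_i$ are pairwise non-isomorphic. As $V$ projects non-trivially on each of them, $V=A$, a contradiction.

Thus $K$ centralizes $A$. Hence $K=V$ and $S=\{1,t_1,t_2,t_3\}$ with $t_i\in J_i$. On $A_i$, the element $t_i$ is diagonal and non-trivial, and commutes with an element interchanging the axes. So it acts as $-1$. It follows that $\Cent_V(S)=1$, and therefore
\[
V=\Cent_V(t_1)\times\Cent_V(t_2)\times\Cent_V(t_3).
\]
An element of order $3$ in $G/V\cong\Alt(4)$ permutes these factors cyclically. As $1<|V|<3^6$, each has order $3$. So $G$ induces $X$ on $V$, in a suitable basis $e_1,e_2,e_3$ with $e_i\in\Cent_V(t_i)$.

For $\Delta\subset\Omega_1$ we have $e_1\in V_{(\Delta)}$, because $t_1$ fixes $e_1$ and inverts $V^\Delta$. So $V_{(\Delta)}$ is a coordinate plane or one of the planes $x_2=\pm x_3$. The coordinate planes do not cover $V$, and~\eqref{identify} follows.

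\smallskip
It remains to recover the action. By~\eqref{identify} the $V_{(\Delta)}$ are distinct, so $\Cent_G(V)=\Cent_K(V)=V$. Also $\Cent_V(S)=1$, so the Frattini argument gives $G=V\rtimes B$ with $B=\Norm_G(S)$. Thus $G$ is the affine group $N\rtimes X$ or $N\rtimes XZ$. For $\Delta\in\Sigma_2$, the $2$-group $B_\Delta$ fixes a point $\omega$ of $\Delta$, since $q$ is odd. Hence $G_\omega=V_{(\Delta)}B_\Delta$, and this is the stabilizer of the hyperplane $V_{(\Delta)}$ in the affine group.
\end{proof}

\section{Final step}

We need three elements of $E_{6r}$: two translations $\nu,\mu\in N$ and a linear map $\tau\in X$.
\[
\begin{array}{c|ccc}
r&\nu&\mu&\tau\\ \hline
3&(0,1,1)&(0,1,-1)&\diag(1,-1,-1)\\
5&(1,0)&(0,1)&\diag(2,3)
\end{array}
\]
The vector $\nu$ lies in a unique $W\in\mathcal W$, and $\mu$ lies in a unique $W'\in\mathcal W$, with $W'\ne W$. In the action of degree $6r$, the fixed points of $\nu$ are the $r$ cosets of $W$, those of $\mu$ are the $r$ cosets of $W'$, and those of $\tau$ are just $W$ and $W'$. In both cases $\tau$ multiplies $\nu$ by $2$ and $\mu$ by $2^{-1}$.

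\begin{lemma}\label{final}
We have $s\le3$.
\end{lemma}
\begin{proof}
Suppose not. By Lemma~\ref{step3} there are a tight group $G$, with $|G:H|=3$, and a system $\Sigma$ refining $\Sigma_1$, with blocks of size $q>1$, such that $G^\Sigma$ is $E_{18}$, $E_{30}$ or $E_{30}^*$. Choose such a pair with $|G|+|\Omega|$ minimal. By (T1), the stabilizer of a block is primitive on that block. Subgroups of index $2$ are transitive by (T3), so $G^\Sigma\ne E_{30}^*$ by (T2). Thus $G^\Sigma=E_{6r}$ with $r\in\{3,5\}$. Put $K=G_{(\Sigma)}$.

Suppose that $K=1$, so that $G=N\rtimes X$. As $\tau$ fixes a point of $\Omega$ and $|G:N\langle\tau\rangle|=6$, the group $N$ has at most six orbits on $\Omega$. It is the union of its kernels on these orbits, so their common length is less than $6$, and hence at most $r$. This contradicts $|\Omega|>6r$.

So $K\ne1$. Proposition~\ref{layer} provides an elementary abelian $p$-group $V$, and $q$ is a power of $p$ with $q<6r$. Let $R$ be a Sylow $r$-subgroup of the preimage of $N$ in $G$. The Frattini argument gives $G=K\Norm_G(R)$. Hence $V\Norm_G(R)$ is transitive on $\Omega$ and induces $E_{6r}$ on $\Sigma$. By minimality it equals $G$, and so $VR\unlhd G$.

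Choose $n,m\in R$ and a $2$-element $t\in\Norm_G(R)$ inducing $\nu,\mu,\tau$ on $\Sigma$. They lie in $H$, so Lemma~\ref{coset} applies to them. Let $\Delta,\Delta'\in\Sigma$ correspond to $W,W'$; these are the only blocks fixed by $t$. The blocks fixed by $n$ are the $r$ blocks $\Delta^{m^j}$. Their union $\Lambda$ is invariant under $R$ and $t$.

For $\Theta\in\Sigma$, the group $G_\Theta$ is irreducible on $V^\Theta$ by primitivity, and $VR_\Theta\unlhd G_\Theta$. So $\Cent_{V^\Theta}(R_\Theta)$ is either $V^\Theta$ or trivial. Since $VR\unlhd G$, the same alternative holds for every block.

\smallskip
\noindent\textsc{Case 1: $R_\Theta$ centralizes $V^\Theta$ for every $\Theta\in\Sigma$.}
Lemma~\ref{coset}(a), applied to $n$, gives $q\le r$.

Suppose that $q=r$. Then $V\le R\cap K\le\Cent_K(V)=V$, so $R/V\cong N$. By Lemma~\ref{commutator}, $V^\Lambda$ has order $r$ and is generated by the image of $[n,m]$. In particular it is central in $R^\Lambda$, so commutation induces a bilinear map $N\times N\to V^\Lambda$. As $\tau$ multiplies $\nu$ and $\mu$ by inverse scalars, $[n,m]^t$ and $[n,m]$ agree on $\Lambda$. Thus $t$ centralizes $V^\Delta$. Interchanging $n$ and $m$ shows that $t$ also centralizes $V^{\Delta'}$. Lemma~\ref{coset}(a), applied to $t$, now gives $2/r\ge1$, which is false.

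So $q<r$, and $p\ne r$. On each block $\Theta\subset\Lambda$, the $r$-group $R_\Theta=R_\Delta$ centralizes the regular abelian $p$-group $V^\Theta$, and therefore acts trivially. In particular $n$ and $m^r$ fix $\Lambda$ pointwise. For $v\in V$, the element $nv$ has a fixed point in $\Lambda$, and hence so does $v$. That is,
\begin{equation}\label{cover}
V=\bigcup_{j=0}^{r-1}(V_{(\Delta)})^{m^j}.
\end{equation}

If $p=2$, then Lemma~\ref{coset}(b), applied to $t$, gives a proper subgroup $U$ of $V$ containing both $V_{(\Delta)}$ and $V_{(\Delta')}$. The element $m\in R_{\Delta'}$ centralizes $V/V_{(\Delta')}$, so it normalizes $U$. Then~\eqref{cover} gives $V=U$, a contradiction.

If $p\ne2$, then $q=3$ and $r=5$. Now $V^\Lambda$ is a non-zero subspace of $\F_3^5$ on which $m$ acts as the cyclic shift. The polynomial $x^4+x^3+x^2+x+1$ is irreducible over $\F_3$, so $V^\Lambda$ contains all constant vectors or all vectors with coordinate sum zero. It therefore contains $(1,1,1,1,1)$ or $(1,1,1,1,-1)$, contrary to~\eqref{cover}.

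\smallskip
\noindent\textsc{Case 2: $\Cent_{V^\Theta}(R_\Theta)=1$ for every $\Theta\in\Sigma$.}
Here $q\equiv1\pmod r$. So $R_\Theta$ fixes a point of $\Theta$, and it fixes only one because $\Cent_{V^\Theta}(R_\Theta)=1$. As $t$ normalizes $R_\Delta$ and $R_{\Delta'}$, it has fixed points in both $\Delta$ and $\Delta'$. By Lemma~\ref{coset}(b), $p\ne2$. Hence $q$ is $2r+1$ or $4r+1$, and
\[
(r,q)\in\{(3,7),\ (3,13),\ (5,11)\}.
\]
In particular $q$ is prime, and $G_\Theta$ acts on $V^\Theta$ through a homomorphism $\lambda_\Theta\colon G_\Theta\to\F_q^\times$.

We claim that $K$ acts on $V$ by scalars. Sort the blocks $\Theta$ into classes according to the restriction of $\lambda_\Theta$ to $K$. This partition of $\Sigma$ is $G$-invariant. If the claim fails, there is more than one class. By (T3) there are then at least three, so each has at most $2r<q$ blocks. The $K$-submodule $V$ of $\prod_\Theta V^\Theta$ is the direct product of its homogeneous components, one for each class. Each component is non-trivial on precisely the blocks of its class. A vector space over $\F_q$ is not a union of fewer than $q$ proper subspaces, so each component has an element that is non-trivial on all those blocks. The product of these elements is a derangement in $V$. This contradiction proves the claim.

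To finish, we find $g\in H_\Delta$ with the following properties:
\begin{enumerate}[(i)]
\item $\lambda_\Delta(g)=1$;
\item $g$ fixes fewer than $q$ blocks, and these are permuted transitively by a subgroup whose action on $V$ commutes with that of $g$.
\end{enumerate}
Then $g$ centralizes $V^\Theta$ for every block $\Theta$ that it fixes, contrary to Lemma~\ref{coset}(a).

If $r=3$, take $g=[n,t]\in nK$. Property (i) holds because $n,t\in G_\Delta$. The element $[n,m]\in R\cap K$ acts on $V$ as a scalar of odd order. Since $\diag(-1,1,-1)\in X$ interchanges $\nu$ and $\mu$, and $K$ acts by scalars, this scalar is conjugate to its inverse. So it is $1$. Hence $m$ commutes with $g$ on $V$, and (ii) holds with the subgroup $\langle m\rangle$.

If $r=5$, take $g=t^2$. Property (i) holds because $t$ is a $2$-element and $|\F_{11}^\times|=10$. The element $g$ induces the central element $-1$ of $X$. So it fixes exactly six blocks, corresponding to the members of $\mathcal W$, and the preimage $Y$ of $X$ in $G$ is transitive on them. For $y\in Y$, the element $[g,y]\in K$ acts on $V$ as a scalar, and this defines a homomorphism $X\cong Y/K\to\F_{11}^\times$. It is trivial because $X$ is generated by elements of order $3$. So (ii) holds with the subgroup $Y$.
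\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$]
A transitive group of degree at most $3$ contains $\Alt(\Omega)$. It has no $4$-clique, because the members of a clique send a given point to distinct points. The other groups in the statement have no $4$-clique by Lemma~\ref{examples}.

Conversely, suppose that $|\Omega|>3$ and that $\Gamma_G$ has no $4$-clique. By Lemmas~\ref{step2}, \ref{step3} and~\ref{final}, the only tight groups of degree greater than $3$ are $\Alt(4)$ of degree $6$, $E_{18}$, $E_{30}$ and $E_{30}^*$. All have even degree. So Lemma~\ref{step1} shows that $G$ itself is tight, and hence it is one of these four groups.
\end{proof}

\end{document}
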